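# The exact Sobolev removability threshold of the Brownian graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doherty and Miller proved that the graph of one-dimensional Brownian motion is removable for continuous $W^{1,\infty}$ functions, but not for continuous $W^{1,p}$ functions when $p<\infty$. We locate the transition exactly. Almost surely, for every gauge $\varphi$ satisfying a doubling condition, the graph is removable for continuous functions with $\exp\varphi(|\nabla u|)$ integrable if and only if $\int_1^\infty\varphi(t)^{3/2}t^{-2}\,dt=\infty$. In particular, integrability of $\exp(|\nabla u|^\beta)$ suffices exactly when $\beta\ge 2/3$.

## 1. Introduction

Let $B$ be a standard Brownian motion, let $\Gamma=\{(t,B_t):0\le t\le1\}$, and let $D\supset\Gamma$ be a bounded open set. The graph is *$W^{1,p}$-removable* if every continuous function on $D$ that lies in $W^{1,p}(D\setminus\Gamma)$ lies in $W^{1,p}(D)$.

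**Previous results.** Building on Tecu's work on Hölder graphs [Te], Doherty and Miller [DM] proved that almost surely $\Gamma$ is $W^{1,\infty}$-removable and is not $W^{1,p}$-removable for any $p<\infty$. Liu [Li] then proved that $\Gamma$ is not conformally removable. Ntalampekos [Nt], using results announced by OpenAI, showed that conformal removability and $W^{1,2}$-removability are equivalent for compact planar sets. To our knowledge, nothing was known about the integrability classes between $\bigcap_{p<\infty}L^p$ and $L^\infty$, where the transition takes place.

**The new result.** A *gauge* is an increasing homeomorphism $\varphi$ of $[0,\infty)$ whose inverse $g=\varphi^{-1}$ is doubling: for some constant $A$,
$$g(2s)\le A\,g(s)\qquad(s\ge1).\tag{1.1}$$
Every power $t^\beta$ with $\beta>0$ is a gauge. Call $\Gamma$ *$\varphi$-removable* if every continuous $u:D\to\mathbb R$ with
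$$u\in W^{1,1}_{\rm loc}(D\setminus\Gamma),\qquad \int_{D\setminus\Gamma}e^{\varphi(|\nabla u|)}<\infty\tag{1.2}$$
belongs to $W^{1,1}_{\rm loc}(D)$. Since $\Gamma$ has zero area, the weak gradient then has the same integrability on all of $D$.

**Theorem 1.** *Almost surely, simultaneously for all gauges $\varphi$ and all $D$,*
$$\Gamma\text{ is $\varphi$-removable}\iff\int_1^\infty\frac{\varphi(t)^{3/2}}{t^2}\,dt=\infty .$$
*If the integral converges, there is a continuous $u\notin W^{1,1}_{\rm loc}(D)$ that satisfies (1.2), is locally Lipschitz off $\Gamma$, and obeys*
$$|\nabla u(p)|\le C\,g\Big(1+\log^+\frac1{\operatorname{dist}(p,\Gamma)}\Big)\quad\text{a.e.}\tag{1.3}$$

**Corollary 2.** *Almost surely:*

1. *$\Gamma$ is removable for continuous functions with $\exp(|\nabla u|^\beta)\in L^1(D\setminus\Gamma)$ if and only if $\beta\ge2/3$.*
2. *If $\varphi(t)=t^{2/3}(\log t)^{-\alpha}$ for large $t$, then $\Gamma$ is $\varphi$-removable if and only if $\alpha\le2/3$.*
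3. *$\Gamma$ is removable for continuous functions that are locally Lipschitz off $\Gamma$ with $|\nabla u|\le C\big(1+\log^+(1/\operatorname{dist}(\cdot,\Gamma))\big)^\alpha$ if and only if $\alpha\le3/2$.*

This strengthens both theorems of [DM]. Removability extends to unbounded gradients. In the other direction, a single exceptional function lies in $W^{1,p}(D\setminus\Gamma)$ for all $p<\infty$, and even has a stretched-exponentially integrable gradient.

**Method and credit.** As in [Te, DM], we replace horizontal segments by paths with vertical detours. The main estimate, Theorem 3, determines how much local time such a path can avoid when it is chosen with knowledge of the whole Brownian trajectory.

The exponent $3/2$ is twice the exponent $3/4$ in the Leighton–Shor matching theorem [LS]. Section 3 proves the versions of that known estimate which we need. The upper bound follows Talagrand's ellipsoid argument [Ta], and the lower bound adapts the multiscale construction found in [Ta, DW, OPW].

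The new step is the reduction to these estimates. We label the steps of a random walk by the value function of the detour problem itself. This resembles the labelling by local time in [AHS], but the value function, unlike local time, is Lipschitz in the height.

Constants $c,C$ may change from line to line. They are absolute in Sections 3–5. Elsewhere they may depend on the Brownian path, on $\varphi$ and on $u$, unless stated otherwise.

## 2. Local time along staircases

Let $L_t^y$ be the jointly continuous occupation density of $B$. Write $L^y(s,t)=L^y_t-L^y_s$ and $Z_y=\{t\in[0,1]:B_t=y\}$. We use standard facts from [RY]: $L^y$ increases only when $B=y$; $L^0_1>0$; and $B$ is locally Hölder of every order below $1/2$. They have two almost sure consequences.

* **(F1)** For $r\le1$, the $r$-neighbourhood of $\Gamma$ has area at most $Cr^{1/3}$.
* **(F2)** For all small $\epsilon=2^{-n}$ and all $y$, at most $\epsilon^{-3/5}$ closed dyadic subintervals of $[0,1]$ of length $\epsilon$ meet $Z_y$.

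Indeed, (F1) follows from $1/3$-Hölder continuity. Each interval counted in (F2) lies in $\{t\le 1:|B_t-y|\le C\epsilon^{0.45}\}$, and this set has measure at most $2C\epsilon^{0.45}\sup_xL_1^x$.

A *staircase* $\gamma$ from $(s,y)$ to $(t,y')$ is given by times $s=t_0\le t_1\le\dots\le t_J=t$ and heights $y=y_1,\dots,y_J=y'$, with consecutive heights distinct. It consists of the horizontal pieces $[t_{j-1},t_j]\times\{y_j\}$, which may be points, joined by vertical segments. Put
$$V(\gamma)=\sum_{j<J}|y_{j+1}-y_j|,\qquad L(\gamma)=\sum_{j\le J}L^{y_j}(t_{j-1},t_j).$$
An *$\epsilon$-staircase* has all its heights in $\epsilon\mathbb Z$, so $J\le1+V(\gamma)/\epsilon$. To *truncate* $\gamma$ at time $t'$, follow it until $t'$ and then move vertically to height $y'$. Truncation increases neither $L$ nor $V$.

Let $\rho(\theta)=\min(\theta,\sqrt\theta)$.

**Theorem 3.** *There are absolute constants $C_0,c_0>0$ such that almost surely the following holds for all large $n$, with $\epsilon=2^{-n}$, for all $0\le s\le t\le1$ and all $y\in\epsilon\mathbb Z$.*

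*(a) For every $\epsilon$-staircase $\gamma$ from $(s,y)$ to any point $(t,y')$, and every $\eta\in(0,1]$,*
$$L^y(s,t)\le(1+\eta)L(\gamma)+C_0\,n^{3/2}\eta^{-1}V(\gamma).$$

*(b) For every integer $M\in[n^{5/4},n^3]$, some $\epsilon$-staircase $\gamma$ from $(s,y)$ to $(t,y)$ satisfies*
$$L(\gamma)+\frac M2V(\gamma)\le\frac{L^y(s,t)}{1+c_0\,\rho(n^{3/2}/M)}+\epsilon^{9/10}.$$

Sections 3–5 prove Theorem 3. Sections 6 and 7 deduce Theorem 1 by deterministic arguments, so the exceptional null set does not depend on $\varphi$ or $D$.

## 3. Two estimates of Leighton–Shor type

Identify $(z,x)\in\mathbb Z^2$ with the square $(z,z+1)\times(x,x+1)$. For integers $P,Q\ge1$, consider closed nearest-neighbour lattice paths through the origin with at most $P$ horizontal and $Q$ vertical steps. Let $\mathcal F(P,Q)$ be the set of those winding-number functions of such paths which take values in $\{-1,0,1\}$.

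**Lemma 4.** *Let $X$ be a random linear functional on finitely supported functions on $\mathbb Z^2$, with $\mathbb Ee^{X(f)}\le e^{\|f\|_2^2/2}$ for every $f$. If $\lambda\ge\log(3PQ)$, then with probability at least $1-e^{-\lambda}$,*
$$\max_{f\in\mathcal F(P,Q)}|X(f)|\le C\sqrt{PQ}\,\lambda^{3/4}.$$

*Proof.* For each $f$ fix a corresponding path and rescale it by $(z,x)\mapsto(z/P,x/Q)$. Parametrize the result as a $2$-Lipschitz map $\zeta^f:\mathbb R/\mathbb Z\to\mathbb C$ with $\zeta^f(0)=0$. The linear homotopy between $\zeta^f$ and $\zeta^{f'}$ covers every point where their winding numbers differ. Its Jacobian is at most $2|\zeta^f-\zeta^{f'}|$ in absolute value. Hence
$$\|f-f'\|_2^2\le8PQ\,\|\zeta^f-\zeta^{f'}\|_{L^2}.\tag{3.1}$$

Write $\zeta^f=\sum_{j\ge0}\zeta_j$, where $\zeta_0$ is the mean and, for $j\ge1$, $\zeta_j$ contains the Fourier modes $2^{j-1}\le|\nu|<2^j$. Put $b_j=2^j\|\zeta_j\|_{L^2}$. By Parseval's identity, $b_j\le1$ and $\sum b_j^2\le2$.

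Let $\beta_k=\beta_k(f)$ be the smallest number in $\{1,\frac12,\dots,2^{-k}\}$ such that $b_j\le\beta_k2^{|j-k|/2}$ for all $j$. Minimality gives $\beta_k^2\le4^{-k}+4\sum_j2^{-|j-k|}b_j^2$, and so
$$\sum_k\beta_k^2\le C.\tag{3.2}$$

Fix $k$ and the value of $\beta_k$. Then $\sum_{j>k}\|\zeta_j\|_{L^2}\le C\beta_k2^{-k}$. For $j\le k$, the block $\zeta_j$ lies in a ball of radius $\beta_k2^{-k}2^{3(k-j)/2}$ in real dimension $2^{j+1}$. Split that ball into at most $\exp(C2^j(k-j+1))$ sets of diameter at most $\beta_k2^{-k}2^{-(k-j)}$.

Taking products over $j\le k$ and including the choice of $\beta_k$, we partition $\mathcal F(P,Q)$ into at most $\exp(C2^k)$ cells. Choose a representative in each cell, and let $\pi_kf$ represent the cell of $f$. By (3.1),
$$\|f-\pi_kf\|_2^2\le CPQ\,\beta_k2^{-k}.$$
This also holds for $k=-1$, with $\pi_{-1}f=0$ and $\beta_{-1}=1$. The functions are integer-valued, so $\pi_{k_*}f=f$ for all $f$ for some $k_*\le C\lambda$.

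The sub-Gaussian tail bound and a union bound show that, with probability at least $1-e^{-\lambda}$, for all $k\ge0$ and all $f$,
$$|X(\pi_kf-\pi_{k-1}f)|\le C\sqrt{2^k+\lambda}\;\|\pi_kf-\pi_{k-1}f\|_2 .$$
On this event, Hölder's inequality and (3.2) give
$$|X(f)|\le C\sqrt{PQ}\sum_{k=-1}^{k_*}\big(\beta_k^{1/2}+\lambda^{1/2}2^{-k/2}\big)\le C\sqrt{PQ}\,\lambda^{3/4}.\qquad\square$$

For $a,x\in\mathbb Z$ put $\chi_a(x)=\operatorname{sgn}(x-a)-\operatorname{sgn}(x)$, where $\operatorname{sgn}0=0$. Let $(\omega_{z,x})_{(z,x)\in\mathbb Z^2}$ be independent uniform signs.

**Lemma 5.** *There is an even integer $K\ge4$ with the following property. Let $r,R\ge1$ be integers and $Q=K^{2r}$. For $h:\{0,\dots,Q\}\to\mathbb Z$ put*
$$Y(h)=\sum_{0\le z<QR}\ \sum_x\chi_{h(\lfloor z/R\rfloor)}(x)\,\omega_{z,x}.$$
*Then $\mathbb E\max_hY(h)\ge c\,Q\sqrt R\,r^{3/4}$, where the maximum is over all $h$ with $h(0)=h(Q)=0$ and $|h(q+1)-h(q)|\le1$.*

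*Proof.* For a real function $H$ on $[0,Q]$, write $Y(H)=Y(\lfloor H\rfloor)$. Let $Y_I(H)$ be the part of the sum with $\lfloor z/R\rfloor\in I$. Put $\delta=1/(4\sqrt r)$.

The intervals of *generation $j$* are the $K^j$ equal half-open subintervals of $[0,Q)$. For $j<r$ they satisfy $\delta|I|\ge4$. Let $\Lambda_I(q)=\operatorname{dist}(q,\mathbb R\setminus I)$, so that $\sum_{q\in\mathbb Z}\Lambda_I(q)=|I|^2/4$.

Start with $H_0=0$. Given $H_j$, affine on each interval of generation $j$, call such an interval *active* if $|H_j'|\le1/2$ on it. Obtain $H_{j+1}$ by adding $\pm\delta\Lambda_I$ on each active $I$, with the sign that maximizes $Y_I$. All slopes remain at most $3/4$ in absolute value, so $\lfloor H_r\rfloor$ is admissible.

Whatever signs are chosen, the increments $H_{j+1}'-H_j'$ are orthogonal in $L^2[0,Q]$. Thus $\int(H_j')^2\le r\delta^2Q=Q/16$, and the active intervals always have total length at least $3Q/4$.

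Let $\mathcal H_j$ be the deterministic set of functions obtainable after $j$ stages with arbitrary signs. Then $\log|\mathcal H_j|\le2K^{j-1}$. For a fixed $H\in\mathcal H_j$ define
$$G(H)=\sum_{I\text{ active}}\max_\pm\big(Y_I(H\pm\delta\Lambda_I)-Y_I(H)\big).$$
The term indexed by $I$ has mean $\frac12\mathbb E|Y_I(H+\delta\Lambda_I)-Y_I(H-\delta\Lambda_I)|$. This difference is a sum of signs with integer coefficients, of which at least $R\sum_{q\in I}(2\delta\Lambda_I(q)-1)\ge R\delta|I|^2/4$ are nonzero. Khintchine's inequality gives
$$\mathbb EG(H)\ge c\,Q\sqrt{R\delta},$$
with $c$ independent of $K$.

The term indexed by $I$ depends on at most $R\sum_{q\in I}(2\delta\Lambda_I(q)+2)\le R\delta|I|^2$ signs. Flipping one sign changes $G(H)$ by at most $4$. By the bounded differences inequality, $G(H)-\mathbb EG(H)$ is sub-Gaussian with variance parameter $4R\delta Q^2K^{-j}$. Therefore
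$$\mathbb E\max_{H\in\mathcal H_j}\big(\mathbb EG(H)-G(H)\big)\le\sqrt{8R\delta Q^2K^{-j}\log|\mathcal H_j|}\le4Q\sqrt{R\delta/K}.$$
For a large absolute $K$, this gives $\mathbb E[Y(H_{j+1})-Y(H_j)]\ge\frac c2Q\sqrt{R\delta}$. Sum over $j<r$. $\square$

## 4. Staircases for simple random walk

Let $S$ be a simple random walk with steps $\xi_i=S_{i+1}-S_i$, and put $N^x(a,b)=\#\{a\le i<b:S_i=x\}$. In this section staircases have integer times and heights, and $N(\gamma)$ is defined like $L(\gamma)$. We split vertical segments into unit jumps, and write $\gamma_i$ for the height after all jumps made at times $\le i$.

The discrete Tanaka formula reads
$$|S_{i+1}-x|-|S_i-x|=\operatorname{sgn}(S_i-x)\xi_i+\mathbf 1_{S_i=x}.$$
Let $\gamma$ go from $(0,0)$ to $(b,0)$. Subtract the formula for $x=0$ from the one for $x=\gamma_i$, and sum over $i<b$. The left side telescopes, with an error of at most $1$ for each unit jump. Thus
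$$\big|N(\gamma)-N^0(0,b)+\Xi(\gamma)\big|\le V(\gamma),\qquad\text{where }\ \Xi(\gamma)=\sum_{i<b}\chi_{\gamma_i}(S_i)\,\xi_i.\tag{4.1}$$

**Proposition 6.** *Let $S_0=0$ and $m=2^{3n}$, with $n$ large. With probability at least $1-2^{-n}$, every staircase $\gamma$ from $(a,x)$ to $(b,x)$, where $0\le a\le b\le m$ and $x\in\mathbb Z$, satisfies*
$$\sqrt{N^x(a,b)}\le\sqrt{N(\gamma)}+Cn^{3/4}\sqrt{V(\gamma)}.$$

*Proof.* Only $|x|\le m$ and $1\le V(\gamma)\le m$ need consideration. Fix $(a,x)$ and translate it to $(0,0)$. The walk may now start anywhere.

*Labels.* Let $1\le M\le m$ be an integer, to be chosen below, and define
$$U_i(x)=\max\{N(\gamma)-MV(\gamma):\gamma\text{ goes from }(0,0)\text{ to }(i,x)\}.$$
This function is integer-valued and is determined by $S_0,\dots,S_{i-1}$. It satisfies $0\le U_i(0)\le i$. Prolonging staircases shows that
$$|U_i(x+1)-U_i(x)|\le M,\qquad U_{i+1}(x)\ge U_i(x)+\mathbf 1_{S_i=x}.\tag{4.2}$$
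So the labels $p_i=(U_i(S_i),S_i)\in\mathbb Z^2$ are distinct, and $p_i$ is known before $\xi_i$ is revealed.

Put $X(f)=\sum_{i<m}f(p_i)\xi_i$. Since $\sum_if(p_i)^2\le\|f\|_2^2$, the usual exponential supermartingale shows that $X$ satisfies the hypothesis of Lemma 4. Apply that lemma with $\lambda=20n$, for all $P\le6m^2$ and $Q\le m$, to both $S$ and $-S$, and for every choice of $(a,x)$. The total failure probability is at most $Cm^5e^{-20n}\le2^{-n}$.

*From staircases to lattice paths.* Let $\gamma$ go from $(0,0)$ to $(b,0)$, with $1\le V=V(\gamma)\le m$. To a unit jump between heights $x$ and $x+1$ at time $i$, associate the vertical lattice edge between the same heights, in the same direction, at abscissa $U_i(x)$. Join these edges in order by horizontal segments, starting and ending at the origin.

By (4.2), each horizontal segment except the last moves at most $M$ to the left. The last moves at most $U_b(0)+M$ to the left. The resulting closed path therefore has at most $2U_b(0)+4MV\le 6m^2$ horizontal steps.

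Its winding number $f(z,x)$ is the number of downward edges minus the number of upward edges in row $x$ with abscissa at most $z$. The edges of a row alternate in direction and have nondecreasing abscissas, so $|f|\le1$. Since $U_{i+1}(S_i)>U_i(S_i)$, the edges counted at $p_i$ are exactly those of row $S_i$ that come from times $\le i$. Hence
$$f(p_i)=\mathbf 1_{S_i\ge\gamma_i}-\mathbf 1_{S_i\ge0},$$
which vanishes for $i\ge b$.

Now $\operatorname{sgn}v=\mathbf 1_{v\ge0}-\mathbf 1_{-v\ge0}$. So $\Xi(\gamma)$ equals $X(f)$ minus the corresponding quantity for $(-S,-\gamma)$, and reflection leaves $U_b(0)$ unchanged. By Lemma 4 and (4.1),
$$|N(\gamma)-N^0(0,b)|\le V+C_1n^{3/4}\sqrt{V\,(U_b(0)+MV)},\tag{4.3}$$
where $C_1$ does not depend on $M$. This also holds when $V=0$.

*Closing the estimate.* Take $M=\lceil16C_1^2n^{3/2}\rceil$. Apply (4.3) to a staircase attaining $U_b(0)$. It has $N(\gamma)=U_b(0)+MV$, so $V\le N(\gamma)/M\le m$, and the right side of (4.3) is at most $N(\gamma)/2$. Thus
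$$U_b(0)\le N(\gamma)\le2N^0(0,b).$$
Substituting this bound into (4.3) for an arbitrary $\gamma$ gives
$$N^0(0,b)\le N(\gamma)+Cn^{3/4}\sqrt{VN^0(0,b)}+Cn^{3/2}V.$$
Solve this quadratic inequality for $\sqrt{N^0(0,b)}$. $\square$

For the opposite estimate we use a different value function. Call $N(\gamma)+MV(\gamma)$ the *cost* of $\gamma$. Let $W_i(x)$ be the least cost of a staircase from $(0,0)$ to $(i,x)$.

**Lemma 7.** *Let $S_0=0$, and let $r\ge1$ and $R>M\ge1$ be integers. Put $Q=K^{2r}$, $\ell=(Q+1)R$, $T=\min\{i:W_i(0)=\ell\}$ and $\mathcal N=N^0(0,T)$. Then $T<\infty$ almost surely, and*
$$\mathbb E\mathcal N\ge\ell\big(1+c\,r^{3/4}R^{-1/2}-3M/R\big),\qquad\mathbb E\mathcal N^2\le C\ell^6.$$

*Proof.* The function $W_i$ is integer-valued and is determined by $S_0,\dots,S_{i-1}$. Prolongation and truncation give
$$|W_i(x+1)-W_i(x)|\le M,\qquad0\le W_{i+1}(x)-W_i(x)\le\mathbf 1_{S_i=x}.\tag{4.4}$$

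*Moments.* A staircase of cost less than $\ell$ stays in $(-\ell,\ell)$. During each passage of $S$ from one of $\pm\ell$ to the other, it must either jump or meet the walk. So $T$ is no later than the end of the $\ell$-th passage. The same argument shows that $W_i(x)\to\infty$ for every $x$.

The number of visits to a given site of $[-\ell,\ell]$ during one passage, or before the first, is dominated by a geometric variable of mean $4\ell$. By Minkowski's inequality,
$$\big\|\#\{i<T:|S_i|\le\ell\}\big\|_{L^2}\le C\ell^3.\tag{4.5}$$
This proves the second-moment bound.

*A field of independent signs.* Call step $i$ *fresh* if $W_{i+1}(S_i)=W_i(S_i)+1$, and give it the label $(W_i(S_i),S_i)$. Freshness and the label are determined by $S_0,\dots,S_i$, and fresh steps have distinct labels.

We may therefore construct the walk from two independent families of uniform signs, $(\omega_{z,x})$ and $(\xi_i')$. A fresh step with label $(z,x)$ uses $\xi_i=\omega_{z,x}$. Every other step uses $\xi_i=\xi_i'$. No sign is read twice, so the result is a simple random walk.

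*The staircase.* Let $h$ be a maximizer in Lemma 5, chosen as a function of $\omega$. Suppose that $z\mapsto h(\lfloor z/R\rfloor)$ jumps from $x_{j-1}$ to $x_j$ at $z_j$, for $1\le j\le V$. Then $V\le Q$ and $x_0=x_V=0$. Put $z_{V+1}=\ell$, so that $z_1\ge R$ and $z_{j+1}-z_j\ge R$. Define
$$i_j=\min\{i:W_i(x_{j-1})=z_j\}.$$
By (4.4), $W_{i_j}(x_j)\le z_j+M<z_{j+1}$. By induction these times exist, and $i_1<\dots<i_V<i_{V+1}=T$. Let $\gamma$ be the staircase from $(0,0)$ to $(T,0)$ that jumps to $x_j$ at time $i_j$.

The fresh steps taken from $x$ during $[i_j,i_{j+1})$ have exactly the labels $(z,x)$ with $W_{i_j}(x)\le z<W_{i_{j+1}}(x)$. So the contribution of all fresh steps to $\Xi(\gamma)$ is $\sum_{z,x}f(z,x)\omega_{z,x}$, where
$$f(z,x)=\sum_{j=1}^V(\chi_{x_j}-\chi_{x_{j-1}})(x)\,\mathbf 1\{z\ge W_{i_j}(x)\}.$$
Replacing $W_{i_j}(x)$ by $z_j$ here gives the coefficients of $Y(h)$. The function $\chi_{x_j}-\chi_{x_{j-1}}$ is $\pm1$ at $x_{j-1}$ and $x_j$, and zero elsewhere. Moreover $W_{i_j}(x_{j-1})=z_j$ and $|W_{i_j}(x_j)-z_j|\le M$. Hence the fresh steps contribute at least $Y(h)-MV$.

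Let $\Xi'$ be the contribution of the other steps. Its coefficient of $\xi_i'$ is measurable with respect to $\sigma(\omega,\xi_0',\dots,\xi_{i-1}')$. That coefficient is bounded by $2$, and it vanishes unless $i<T$ and $|S_i|\le\ell$. By (4.5), $\Xi'$ is the limit of an $L^2$-bounded martingale started at $0$, so $\mathbb E\Xi'=0$.

Finally, (4.1) gives
$$\ell=W_T(0)\le N(\gamma)+MV\le\mathcal N-Y(h)-\Xi'+3MQ.$$
Take expectations, and use Lemma 5 together with $\ell/(2R)\le Q\le\ell/R$. $\square$

**Proposition 8.** *There is $c_1>0$ such that the following holds. Let $S_0=0$ and $m=2^{3n}$, with $n$ large. With probability at least $1-2^{-n}$, for all integers $M\in[n^{5/4},n^3]$, $0\le a\le b\le m$ and $x$, some staircase $\gamma$ from $(a,x)$ to $(b,x)$ satisfies*
$$N(\gamma)+MV(\gamma)\le\frac{N^x(a,b)}{1+c_1\rho(n^{3/2}/M)}+2^{n/20}.$$

*Proof.* Fix $M$ and put $\theta=n^{3/2}/M\ge n^{-3/2}$. Let $r$ be the largest integer with $K^{2r}\le2^{n/200}$. For $R=jM$ with $j\ge2$, Lemma 7 gives
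$$\mathbb E\mathcal N\ge\ell\big(1+c\sqrt{\theta/j}-3/j\big).$$
Take $j=\max(2,\lceil36/(c^2\theta)\rceil)$. Then $3/j\le\frac c2\sqrt{\theta/j}$, so $\mathbb E\mathcal N\ge(1+2\kappa)\ell$ with $\kappa=c_1\rho(\theta)$ for an absolute $c_1>0$. Also $\ell\le n^52^{n/200}$.

Fix $a\le m$ and $|x|\le m$; larger $|x|$ are trivial. Starting at the first visit to $x$ at or after time $a$, split the walk into blocks. Each block runs until the time $T$ of Lemma 7 for the shifted walk, and then until the walk is next at $x$. The numbers $\mathcal N_1,\mathcal N_2,\dots$ of visits to $x$ in these half-open blocks are independent copies of $\mathcal N$. Each block can be traversed from height $x$ to height $x$ at cost $\ell$.

The inequality $e^{-v}\le1-v+v^2/2$ for $v\ge0$ gives the lower-tail bound
$$\mathbb P\Big(\sum_{i\le J}\mathcal N_i\le J\,\mathbb E\mathcal N-v\Big)\le\exp\Big(-\frac{v^2}{2J\,\mathbb E\mathcal N^2}\Big).$$
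A union bound over $M$, $a$, $x$ and $J\le m$ now shows that, with probability at least $1-2^{-n}$, we always have
$$\sum_{i\le J}\mathcal N_i\ge(1+2\kappa)J\ell-C\ell^3\sqrt{nJ}\ge(1+\kappa)J\ell-Cn\ell^5/\kappa.$$

Let $J$ be the number of blocks completed by time $b$. Stay at height $x$ until the first block begins, follow the staircases of the first $J+1$ blocks, and truncate at $b$. The cost is at most
$$(J+1)\ell\le\frac{N^x(a,b)}{1+\kappa}+\frac{Cn\ell^5}\kappa+\ell.$$
The last two terms sum to at most $2^{n/20}$ for large $n$. $\square$

## 5. Proof of Theorem 3

Let $\sigma_0=0$ and $\sigma_{i+1}=\inf\{t>\sigma_i:|B_t-B_{\sigma_i}|=\epsilon\}$. Then $S_i=B_{\sigma_i}/\epsilon$ is a simple random walk. Put $\iota(t)=\min\{i:\sigma_i\ge t\}$. Since $B$ is $2/5$-Hölder, $\iota(1)\le m=\epsilon^{-3}$ for all large $n$. By Borel–Cantelli, the conclusions of Propositions 6 and 8 hold for all large $n$.

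Map each $\epsilon$-staircase $\gamma$ to a walk staircase $\hat\gamma$ by applying $\iota$ to its times and dividing its heights by $\epsilon$. Every walk staircase on $[\iota(s),\iota(t)]$ arises in this way from a staircase on $[s,t]$. We claim that almost surely, for all large $n$ and all $\epsilon$-staircases with times in $[0,1]$,
$$\Big|\sqrt{L(\gamma)}-\sqrt{\epsilon N(\hat\gamma)}\Big|\le C_2\sqrt{n\,(V(\gamma)+\epsilon)}.\tag{5.1}$$

For $y\in\epsilon\mathbb Z$, local time at $y$ accumulates only in the intervals $[\sigma_i,\sigma_{i+1})$ with $\epsilon S_i=y$. The successive gains are independent exponential variables of mean $\epsilon$. A sum $\Sigma$ of $j$ independent standard exponentials satisfies
$$\mathbb P\big(|\sqrt\Sigma-\sqrt j|>v\big)\le2e^{-v^2},$$
by Chernoff's bound and the inequality $x-1-\log x\ge(\sqrt x-1)^2$. Take $v=\sqrt{20n}$. Apply a union bound over $|y|\le m\epsilon$ and over all runs of consecutive gains among the first $m+1$, and then apply Borel–Cantelli.

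Put $N=N^{y/\epsilon}(\iota(s),\iota(t))$. Then $L^y(s,t)$ lies between a sum of $(N-1)^+$ consecutive gains and a sum of $N+1$ consecutive gains. This proves (5.1) for one horizontal piece. The general case follows from the triangle inequality in $\ell^2$, because there are at most $1+V(\gamma)/\epsilon$ pieces.

Below we use $(a+b)^2\le(1+\eta)a^2+2b^2/\eta$ for $0<\eta\le1$.

**(a)** Add a final vertical segment returning to height $y$. This at most doubles $V$. The case $V=0$ is trivial. Otherwise $V\ge\epsilon$, and Proposition 6 and (5.1) give
$$\sqrt{L^y(s,t)}\le\sqrt{L(\gamma)}+Cn^{3/4}\sqrt{V(\gamma)}.$$
Squaring proves (a).

**(b)** Choose $\gamma$ so that $\hat\gamma$ is the staircase of Proposition 8. Put $\theta=n^{3/2}/M\le n^{1/4}$ and $\eta=4C_2^2n/M$. Then $\eta\le Cn^{-1/4}\min(\rho(\theta),1)$. By (5.1),
$$L(\gamma)\le(1+\eta)\epsilon N(\hat\gamma)+\tfrac M2(V(\gamma)+\epsilon),\qquad\epsilon N\le(1+\eta)L^y(s,t)+\tfrac M2\epsilon.$$
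Consequently
$$L(\gamma)+\frac M2V(\gamma)\le\frac{(1+\eta)^2}{1+c_1\rho(\theta)}L^y(s,t)+2\epsilon\,(2^{n/20}+M).$$
For large $n$ this proves (b), with $c_0=c_1/2$. $\square$

## 6. Convergence implies non-removability

For the rest of the paper put
$$n_k=4^k,\qquad\epsilon_k=2^{-n_k},\qquad g_k=g(n_k),\qquad w_k=n_k^{3/2}/g_k=8^k/g_k.$$
Then $\epsilon_{k-1}=\epsilon_k^{1/4}$ and $g_k\le g_{k+1}\le A^2g_k$. When $\varphi(t)\ge1$, the quantity $\varphi(t)^{3/2}$ is comparable to $\sum_{k\ge0}8^k\mathbf 1\{g_k\le t\}$. Integrating against $t^{-2}\,dt$ shows that
$$\int_1^\infty\varphi(t)^{3/2}t^{-2}\,dt<\infty\iff\sum_kw_k<\infty.$$

In this section assume $\sum w_k<\infty$. We extend $t\mapsto L_t^0$ from one line to the whole plane by repeated McShane-type extensions, and then smooth the result off $\Gamma$.

**Step 1: parameters.** Put $\eta_j=\sum_{k\ge j}2^{j-k}w_k$. Then $\sum\eta_j<\infty$. Since $\eta_j\ge2^{j-k}w_k$ for $j\le k$, we also have $\sum_{j\le k}8^j/\eta_j\le2g_k$.

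Fix $k_0$ such that, for $k\ge k_0$, Theorem 3 holds for $n=n_k$ and $\eta_k\le1$. Set $\alpha_{k_0-1}=1$, $G_{k_0-1}=0$, and
$$\alpha_k=(1+\eta_k)\alpha_{k-1},\qquad G_k=G_{k-1}+C_0\alpha_{k-1}8^k/\eta_k.$$
The $\alpha_k$ are bounded, and $G_k\le Cg_k$.

**Step 2: extension.** Let $E_{k_0-1}=\{0\}$, and $E_k=\epsilon_k\mathbb Z$ for $k\ge k_0$. Starting from $F(t,0)=L_t^0$, we define $F\ge0$ successively on $[0,1]\times E_k$ so that, for $s\le t$ and $y,y'\in E_k$,
$$0\le F(t,y)-F(s,y)\le\alpha_kL^y(s,t),\qquad|F(t,y)-F(t,y')|\le G_k|y-y'|.\tag{6.1}$$
Given $F$ on $[0,1]\times E_{k-1}$, put
$$\tilde F(t,y')=\inf\{F(s,y)+\alpha_kL(\gamma)+G_kV(\gamma)\}.$$
The infimum is over $s\le t$, $y\in E_{k-1}$, and $\epsilon_k$-staircases $\gamma$ from $(s,y)$ to $(t,y')$.

Prolonging staircases gives both upper bounds in (6.1) for $\tilde F$. To prove monotonicity, let $t'<t$ and take a competitor $(s,y,\gamma)$ for $(t,y')$. If $s\le t'$, truncate it at $t'$. If $s>t'$, use instead the vertical segment from $(t',y)$ to $(t',y')$, and note that $F(t',y)\le F(s,y)$. In both cases we get a competitor for $(t',y')$ of no greater value.

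If $y'\in E_{k-1}$, the induction hypothesis and Theorem 3(a) give, for every competitor,
$$F(t,y')-F(s,y)\le\alpha_{k-1}L^y(s,t)+G_{k-1}V(\gamma)\le\alpha_kL(\gamma)+G_kV(\gamma).$$
The one-point staircase gives equality. So $\tilde F$ extends $F$, and the induction is complete.

Rounding a height successively to coarser lattices, down to $E_k$, moves it by at most $2\epsilon_k$. It changes $F$ by at most $\sum_{j\ge k}G_{j+1}\epsilon_j\le Cg_k\epsilon_k$. Hence, for all dyadic $y,y'$ and all $k\ge k_0$,
$$|F(t,y)-F(t,y')|\le Cg_k\big(|y-y'|+\epsilon_k\big).\tag{6.2}$$
Thus $F$ extends continuously to $[0,1]\times\mathbb R$, and (6.2) persists. Set $F(t,y)=F(0,y)$ for $t<0$ and $F(t,y)=F(1,y)$ for $t>1$. By (6.1) and continuity, $F$ is independent of $t$ in every open axis-parallel square that misses $\Gamma$.

**Step 3: smoothing.** Put $d(p)=\frac14\min(\operatorname{dist}(p,\Gamma),1)$ and
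$$u(t,y)=\frac12\int_{-1}^1F\big(t,y+\tau\,d(t,y)\big)\,d\tau.$$
This function is continuous on $\mathbb R^2$ and equals $F$ on $\Gamma$.

If $p\notin\Gamma$, then $F(t,y)=F_0(y)$ on the square of half-side $2d(p)$ about $p$, for some continuous $F_0$. The map $(y,d)\mapsto\frac1{2d}\int_{y-d}^{y+d}F_0$ is $C^1$, and both its partial derivatives are bounded by $d^{-1}\operatorname{osc}_{[y-d,y+d]}F_0$. Since $d$ is Lipschitz, $u$ is locally Lipschitz off $\Gamma$, and (6.2) gives
$$|\nabla u|\le C_3g_k\quad\text{a.e. on }\{d\ge\epsilon_k\}.$$
Together with (1.1), this proves (1.3).

By (1.1) there is $\lambda>0$ with $\lambda C_3g_k\le g(n_k/100)$ for all $k$. By (F1), the set $\{\epsilon_k\le d<\epsilon_{k-1}\}$ has area at most $C2^{-n_k/12}$. Therefore
$$\int_{D\setminus\Gamma}e^{\varphi(\lambda|\nabla u|)}\le C+C\sum_k2^{-n_k/12}e^{n_k/100}<\infty.$$
So $\lambda u$ satisfies (1.2).

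**Step 4: failure of absolute continuity.** Since $L_1^0>0$, we have $F(1,y)>F(0,y)$ for all $y$ near $0$. Fix such a $y$. The function $F(\cdot,y)$ is constant on each component of $\mathbb R\setminus Z_y$, and agrees with $u(\cdot,y)$ on $Z_y$. Thus $Z_y$ is nonempty and $u(\max Z_y,y)>u(\min Z_y,y)$. However, $u(\cdot,y)$ has zero increment across every bounded component of $\mathbb R\setminus Z_y$.

Since $Z_y$ has measure zero, $u(\cdot,y)$ is not absolutely continuous on $[0,1]$. This holds for an interval of heights, so the continuous function $u$ is not in $W^{1,1}_{\rm loc}(\mathbb R^2)$. As it is locally Lipschitz off $\Gamma$, it is not in $W^{1,1}_{\rm loc}(D)$. Hence $\lambda u$ is the required exceptional function. $\square$

## 7. Divergence implies removability

Assume $\sum w_k=\infty$, and let $u$ be continuous and satisfy (1.2). Replace $u$ by $\psi u/2$, where $\psi\in C_c^\infty(D)$, $0\le\psi\le1$, and $\psi=1$ near $\Gamma$. This preserves (1.2), so we may regard $u$ as a compactly supported function on $\mathbb R^2$. By (1.1), $\varphi$ grows at least like a positive power. Hence $\nabla u\in L^p(\mathbb R^2\setminus\Gamma)$ for every $p<\infty$.

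A vertical line meets $\Gamma$ at most once, so $u$ is absolutely continuous on almost every vertical line. It suffices to prove the same for horizontal lines.

**Step 1: $u$ is $1/6$-Hölder.** In this step extend $B|_{[0,1]}$ by constants to $\mathbb R$, and put $v(t,y)=|y-B_t|$. If $v(p)\ge h$ and $h\le1$, the disc of radius $2ch^3$ about $p$ misses $\Gamma$. Morrey's inequality with exponent $12$ then gives
$$|u(p)-u(q)|\le Ch^{5/2}\qquad\text{for }|p-q|\le ch^3.\tag{7.1}$$
A vertical segment on which $h\le v\le2h$ splits into $Ch^{-2}$ such steps, so $u$ oscillates by at most $Ch^{1/2}$ on it. Summing over dyadic $h$ and using continuity, we obtain $|u(t,y)-u(t,B_t)|\le Cv(t,y)^{1/2}$.

Now let $|p-q|=ch^3$ with $h\le1$. If $v(p)\ge h$, use (7.1). Otherwise move both points up by $2h$. All four points involved have $v\le Ch$, so this changes the two values of $u$ by at most $Ch^{1/2}$, and (7.1) applies to the moved points. In both cases $|u(p)-u(q)|\le C|p-q|^{1/6}$.

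**Step 2: a bound on segments.** Call a segment $[p,q]\subset[0,1]\times\mathbb R$ *free* if it is vertical, or if it is horizontal and its interior misses $\Gamma$. Let $\epsilon=2^{-n}$. Translate a free segment perpendicularly through distances in $(0,\epsilon^6)$. A horizontal free segment lies on one side of the graph, and we translate it away from the graph. The translates sweep out a rectangle $E$, and $u$ is absolutely continuous on almost all of them.

By Step 1 and averaging,
$$|u(p)-u(q)|\le C\epsilon+\epsilon^{-6}\int_E|\nabla u|.$$
By (1.2), the set $\{|\nabla u|>g(16n)\}$ has area at most $Ce^{-16n}$. Cauchy–Schwarz therefore gives $\int_E|\nabla u|\le g(16n)\epsilon^6|p-q|+Ce^{-8n}$. Using (1.1) and dividing $u$ by a constant, we may assume that
$$|u(p)-u(q)|\le g_k\big(|p-q|+\epsilon_k\big)\quad\text{for all free }[p,q]\text{ and all }k.\tag{7.2}$$

**Step 3: domination by local time.** Let $a_k$ be the least $a\ge0$ such that
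$$|u(t,y)-u(s,y)|\le aL^y(s,t)+\epsilon_k+g_{k+1}(t-s)\tag{7.3}$$
for all $y\in\epsilon_k\mathbb Z$ and $0\le s\le t\le1$. We claim that for large $k$ such an $a$ exists, and
$$a_k\le12g_{k+1}.\tag{7.4}$$

Use the walk of Section 5 at scale $\epsilon'=\epsilon_{k+1}$. The set $Z_y\cap[s,t]$ is covered by the intervals $[\sigma_i,\sigma_{i+1})$ with $\epsilon'S_i=y$ that meet $[s,t]$. By (5.1), their number $J$ satisfies $J\epsilon'\le2L^y(s,t)+Cn_{k+1}\epsilon'$.

Travel from $(s,y)$ to $(t,y)$ at height $y$, but pass over each of these intervals at height $y+\epsilon'$. This path consists of at most $4J+1$ free segments, of total length at most $t-s+2J\epsilon'$. By (7.2),
$$|u(t,y)-u(s,y)|\le g_{k+1}\big(t-s+(6J+1)\epsilon'\big).$$
This proves (7.4), since $Cg_{k+1}n_{k+1}\epsilon_{k+1}\le\epsilon_k$ for large $k$.

**Step 4: a recursion.** Put $z_k=a_kw_k$. We claim that for all large $k$,
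$$a_k\ge a_{k-1},\tag{7.5}$$
$$a_k\ge a_{k-1}\Big(1+\frac{c_0}{12}\,\rho\big(\min(z_k,n_k^{1/4})\big)\Big)\qquad\text{if }z_k\ge1/n_k.\tag{7.6}$$
Write $n=n_k$ and $\epsilon=\epsilon_k$. Suppose first that $z_k\ge1/n$, and take $M=\lceil\max(6g_k/a_k,n^{5/4})\rceil$. Then $M\le n^3$ and $n^{3/2}/M\ge\frac1{12}\min(z_k,n^{1/4})$.

Let $y\in\epsilon\mathbb Z$, and let $\gamma$ be the staircase of Theorem 3(b). Apply (7.3) to its horizontal pieces and (7.2) to its vertical pieces. There are at most $V(\gamma)/\epsilon$ vertical pieces, so
$$|u(t,y)-u(s,y)|\le a_kL(\gamma)+3g_kV(\gamma)+\epsilon+g_{k+1}(t-s).$$
Since $3g_k\le a_kM/2$, Theorem 3(b) and (7.4) give
$$|u(t,y)-u(s,y)|\le a'L^y(s,t)+\epsilon^{0.89}+g_{k+1}(t-s),\tag{7.7}$$
with $a'=a_k/(1+c_0\rho(n^{3/2}/M))$. Whatever the value of $z_k$, (7.7) also holds with $a'=a_k$, by (7.3).

We now remove the term $g_{k+1}(t-s)$ in favour of $g_k(t-s)$. Apply (7.7) only on the intersections of $[s,t]$ with the at most $\epsilon^{-3/5}$ intervals of (F2). The rest of $[s,t]\times\{y\}$ consists of at most $\epsilon^{-3/5}+1$ free segments, and on these we use (7.2). For large $k$ this yields
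$$|u(t,y)-u(s,y)|\le a'L^y(s,t)+2\epsilon^{0.29}+2g_k\epsilon^{0.4}+g_k(t-s).$$
The two middle terms sum to at most $\epsilon^{1/4}=\epsilon_{k-1}$. Thus $a_{k-1}\le a'$, which proves (7.5) and (7.6).

**Step 5: $a_k=0$ for all large $k$.** We first show that $z_k$ is bounded. Note that $w_k\ge A^{-2}w_{k-1}$, and that $z_k\le12A^28^k$ by (7.4). Choose $\Theta\ge1$ with $\frac{c_0}{12}\sqrt\Theta\ge16A^2$.

If $k$ is large and $z_{k-1}\ge A^2\Theta$, then $z_k\ge\Theta$ by (7.5), and hence $z_k\ge16z_{k-1}$ by (7.6). Iterating this contradicts $z_k\le12A^28^k$. So $z_k\le A^2\Theta$ for all large $k$.

Consequently, for large $k$, (7.6) gives $a_k\ge a_{k-1}(1+c\,a_kw_k)$ whenever $z_k\ge1/n_k$. Suppose that $a_{k_1}>0$ for some large $k_1$. By (7.5), $a_k\ge a_{k_1}$ for all $k>k_1$. For each such $k$, either
$$c\,w_k\le\frac1{a_{k-1}}-\frac1{a_k}\qquad\text{or}\qquad w_k<\frac1{n_ka_{k_1}}.$$
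Both right sides are nonnegative and summable in $k$. This contradicts $\sum w_k=\infty$.

**Step 6: conclusion.** Use (7.3) with $a=0$, and use (7.2) to move vertically to a height in $\epsilon_k\mathbb Z$. For all large $k$, all real $y$, and all $s,t\in[0,1]$ with $|t-s|\le\epsilon_k$, we get
$$|u(t,y)-u(s,y)|\le6g_{k+1}\epsilon_k.$$
For almost every $y$, the function $u(\cdot,y)$ is locally absolutely continuous off $Z_y$, with integrable derivative. Covering $Z_y$ as in (F2), we obtain for all $s<t$
$$|u(t,y)-u(s,y)|\le\int_{[s,t]\setminus Z_y}|\partial_1u(\tau,y)|\,d\tau+6g_{k+1}\epsilon_k^{2/5}.$$
The last term tends to $0$ as $k\to\infty$. So $u$ is absolutely continuous on almost every horizontal line, and $u\in W^{1,1}(\mathbb R^2)$. This completes the proof of Theorem 1. $\square$

*Proof of Corollary 2.* Parts 1 and 2 follow by evaluating the integral. In part 3, if $\alpha>3/2$, apply Theorem 1 and (1.3) with $\varphi(t)=t^{1/\alpha}$. If $\alpha\le3/2$, then for small $\lambda>0$ we have $\exp((\lambda|\nabla u|)^{2/3})\le C\operatorname{dist}(\cdot,\Gamma)^{-1/4}$ on $D\setminus\Gamma$. The right side is integrable by (F1), so part 1 applies to $\lambda u$. $\square$

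## References

[AHS] E. Aïdékon, Y. Hu and Z. Shi, *An infinite-dimensional representation of the Ray–Knight theorems*, Sci. China Math. 67 (2024).

[DM] C. Doherty and J. Miller, *On the Sobolev removability of the graph of one-dimensional Brownian motion*, arXiv:2312.07270.

[DW] J. Ding and M. Wirth, *Correlation length of the two-dimensional random field Ising model via greedy lattice animal*, arXiv:2011.08768.

[Li] H. Liu, *Conformal non-removability of the Brownian graph*, arXiv:2610.00798.

[LS] T. Leighton and P. Shor, *Tight bounds for minimax grid matching with applications to the average case analysis of algorithms*, Combinatorica 9 (1989), 161–187.

[Nt] D. Ntalampekos, *CNED sets and Sobolev removability*, arXiv:2612.05424.

[OPW] F. Otto, M. Palmieri and C. Wagner, *On minimizing curves in a Brownian potential*, arXiv:2503.12471.

[RY] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

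[Ta] M. Talagrand, *Upper and Lower Bounds for Stochastic Processes*, 2nd ed., Springer, 2021, Chapter 4.

[Te] N. Tecu, *Removability of Hölder graphs for continuous Sobolev functions*, arXiv:1006.2152.
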